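\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\title{Poincar\'e inequalities and $L^2$ convergence for reflecting Brownian motion in an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary law of a semimartingale reflecting Brownian motion in an orthant is shown to satisfy a Poincar\'e inequality if and only if it has an exponential moment. This holds in every dimension and for every completely-$\mathcal S$ reflection matrix. In particular every fluid-stable process of this type has a spectral gap in $L^2$. The proof requires no formula for the stationary law and no continuity of the Skorokhod map.
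\end{abstract}

\section{Introduction}

Semimartingale reflecting Brownian motions (SRBM) in an orthant describe queueing networks in heavy traffic, as well as the gaps between competing Brownian particles. Their convergence to equilibrium has been studied with Lyapunov functions \cite{DW,BL} and with couplings \cite{BC,BB}. Much less is known about functional inequalities, because these processes are usually not reversible and their stationary law is usually not explicit. We determine when this law satisfies a Poincar\'e inequality.

Let $S=\R_+^d$, with interior $S^\circ$. The data are a drift $b\in\R^d$, an invertible matrix $\sigma$, and a reflection matrix $R$ which is completely-$\mathcal S$: every principal submatrix of $R$ maps some positive vector to a positive vector. An SRBM started at $x$ is a continuous adapted $S$-valued process such that
\begin{equation}\label{sde}
X_t=x+bt+\sigma B_t+RY_t ,
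\end{equation}
where $B$ is a standard Brownian motion, $Y$ is continuous, adapted and non-decreasing, $Y_0=0$, and $Y^i$ increases only when $X^i=0$. We rely on two published facts.
\begin{itemize}
\item For every $x$ the SRBM exists and is unique in law. It is a Feller continuous strong Markov process \cite{TW}. Its semigroup is denoted by $(P_t)_{t\geq0}$.
\item Write $\osc(X;I)$ for the diameter of $X(I)$. There is a constant $C$ such that, on any time interval $I$,
\begin{equation}\label{osc}
\osc(X;I)+\osc(Y;I)\leq C\osc(b\,\cdot+\sigma B;I),
\end{equation}
see \cite{BEK} and \cite[Theorem 5.1]{W}.
\end{itemize}
Throughout, we assume that the process has a stationary probability measure $\pi$.

\bigskip

For a reversible diffusion, a Lyapunov function yields a Poincar\'e inequality by an integration by parts \cite{BCG}. Without reversibility this argument is lost, and a geometrically ergodic Markov chain may have no spectral gap in $L^2$ \cite{KM}. For non-explicit steady states of diffusions, Poincar\'e and log-Sobolev inequalities have recently been obtained in \cite{MW,HKR,HKMR}, under contraction of the drift at large distances. That condition fails here, since two copies of \eqref{sde} driven by the same noise do not approach each other away from the boundary. Moreover, for a general $R$, equation \eqref{sde} may have several solutions for a given input path \cite{BEK}, so there is no flow to differentiate.

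For the SRBM itself, the closest result is the geometric ergodicity proved by Budhiraja and Lee \cite{BL} under the fluid stability condition of Dupuis and Williams \cite{DW}. Explicit Wasserstein rates are given in \cite{BC,BB} for the Harrison--Reiman class. Under the skew-symmetry condition of \cite{HW}, $\pi$ is a product of exponential laws, so a Poincar\'e inequality follows by tensorization. This case underlies the $L^2$ estimates of Ichiba, Pal and Shkolnikov \cite{IPS}. To our knowledge, the question was open for general reflection and covariance matrices.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\int e^{c|x|}d\pi<\infty$ for some $c>0$.
\item[(ii)] There are $C,\gamma>0$ such that $\|P_t(x,\cdot)-\pi\|_{TV}\leq Ce^{C|x|-\gamma t}$ for all $x\in S$, $t\geq0$.
\item[(iii)] For every $q\in[1,\infty)$ there is $C$ such that, for all bounded $f\in\mathcal C^1(S^\circ)$,
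\[\|f-\pi f\|_{L^q(\pi)}\leq C\|\nabla f\|_{L^q(\pi)}.\]
\item[(iv)] The inequality in (iii) holds for $q=2$.
\item[(v)] There is $\gamma>0$ such that $\|P_tf-\pi f\|_{L^2(\pi)}\leq e^{-\gamma t}\|f-\pi f\|_{L^2(\pi)}$ for all $f\in L^2(\pi)$, $t\geq0$.
\end{enumerate}
\end{thm}

The case $q=1$ is Cheeger's isoperimetric inequality. Thus concentration implies isoperimetry for these measures, as it does for log-concave ones \cite{Mi}. Our constants are not explicit, and we make no claim about their dependence on $d$.

A \emph{fluid path} is a solution of \eqref{sde} with $B\equiv0$. If every fluid path tends to $0$, then $\pi$ exists \cite{DW} and has an exponential moment \cite{BL}. This gives:

\begin{cor}\label{fluid}
If every fluid path tends to $0$, then $\pi$ satisfies the Cheeger and Poincar\'e inequalities, and (v) holds.
\end{cor}

The difficulty is that the density $p$ of $\pi$ could be almost flat on large regions far from the origin. This would be compatible with exponential tails, but not with (iv). The next result excludes it. We write $\one=(1,\dots,1)$.

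\begin{prop}\label{rays}
Under (i), there are $c,C,\delta,\rho_0>0$ such that, for all $x\in S$ with $|x|\geq\rho_0$ and all $h\in[0,\delta]$,
\[p(x+\one)\leq Ce^{-ch|x|}\,p\big((1-h)x+\one\big).\]
\end{prop}

The point is that $h$ may be of order $1/|x|$, far below the resolution of a large deviation estimate. By Brownian scaling, dilating space amounts to multiplying the drift. By Girsanov's theorem, $\log p$ is then semi-convex along rays. As in statistical mechanics, convexity upgrades the asymptotics of a function to those of its slopes. The asymptotics of $\log p$ are known when the Skorokhod map is well behaved \cite{Ma}. In general we obtain them by replaying pieces of trajectories along the faces of $S$, an idea close to the subadditivity argument of Dupuis and Ellis \cite{DE}.

\bigskip

Section \ref{S2} builds a homogeneous Lyapunov function from $\pi$ and proves all the implications of Theorem \ref{main} except (i)$\Rightarrow$(iii). That implication and Proposition \ref{rays} are proved in Section \ref{S3}. Section \ref{S4} contains examples. A lemma on the choice of time windows is proved in the Appendix.

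\section{Exponential convergence}\label{S2}

Set
\[S_\eta=\{x:\min_ix_i\geq\eta\},\qquad A_x=x+[1,2)^d,\qquad \omega_j=\osc(X;[j,j+1]).\]
For $J\subset\{1,\dots,d\}$, the vector $z_J$ is obtained from $z$ by setting the coordinates outside $J$ to zero. Unnumbered constants may change from line to line. By \eqref{osc}, there is $\alpha>0$ with
\begin{equation}\label{gauss}
\sup_{x\in S}\E_xe^{\alpha\omega_0^2}<\infty .
\end{equation}

Suppose a process $X'$ solves \eqref{sde} from $x$ up to a stopping time $\tau$. Continuing it by an SRBM started at $X'_\tau$ produces an SRBM. Uniqueness in law therefore gives
\begin{equation}\label{paste}
\E[F(X');\,\tau>t]\leq\E_xF(X)
\end{equation}
for every non-negative functional $F$ of the path on $[0,t]$.

\subsection{Local estimates}

\begin{lem}\label{local}
Let $\eta,r\in(0,1]$.
\begin{enumerate}
\item There is $C_0$ such that $\E_x\int_0^{r^2}\I_{\{X_t\notin S_{\eta r}\}}dt\leq C_0\eta r^2$ for all $x\in S$.
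\item For each $L\geq1$ there is $c_L>0$ such that, for all $z\in S$,
\[P_{r^2}(z,dy)\geq c_Lr^{-d}dy\quad\text{on }\{y\in S_r:|y-z|\leq Lr\}.\]
\item $\pi(\partial S)=0$, and $\pi$ has a smooth positive density $p$ on $S^\circ$. It satisfies $|\nabla\log p|\leq C/r$ on $S_r$.
\item For $z\in S_\eta$ and $t\geq1$, $P_t(z,\cdot)\leq C_\eta\,p(z)^{-1}\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $a=\eta r$. Take a convex $g\in\mathcal C^2(\R_+)$ with $0\leq g\leq2a^2$, $|g'|\leq2a$ and $g''=1$ on $[0,a]$. It\^o's formula for $g(X^i)$ and \eqref{osc} give
\[\E_x\int_0^{r^2}\I_{\{X^i_t<a\}}dt\leq C\big(a^2+ar^2+a\E_x|Y_{r^2}|\big)\leq C\eta r^2 .\]
Then sum over $i$.

2. By point 1 and \eqref{osc}, we may fix $\eta$ and $L'$ such that, with probability at least $1/2$, the process enters $S_{\eta r}$ before time $r^2/2$, at a point $z'$ within distance $L'r$ of $z$. The $\eta r/2$-neighbourhood of the segment $[z',y]$ lies in $S^\circ$, where $X$ is a Brownian motion with drift. By scaling, the transition density of this motion killed outside the neighbourhood is at least $cr^{-d}$ from $z'$ to $y$, at all times in $[r^2/2,r^2]$. The strong Markov property concludes.

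3. Point 1 and stationarity give $\pi(\partial S)=0$. Testing stationarity against $\mathcal C_c^\infty(S^\circ)$ shows that $\pi$ solves $\frac12\nabla\cdot(\sigma\sigma^*\nabla p)-b\cdot\nabla p=0$ in $S^\circ$. The rest is interior elliptic regularity and Harnack's inequality.

4. For a Borel set $A$, the function $(t,z)\mapsto P_t(z,A)$ is a non-negative solution of a parabolic equation with constant coefficients in $(0,\infty)\times S^\circ$. By Harnack's inequality, $P_t(z,A)\leq C_\eta P_{t+1}(z',A)$ whenever $|z'-z|\leq\eta/2$. Integrate in $z'$ against $\pi$ and use point 3.
\end{proof}

For $x\in S$, put $\Phi(x)=-\log p(x+\one)$. By point 3, there is $C_1>0$ such that
\begin{equation}\label{Phi}
\Phi\text{ is $C_1$-Lipschitz on }S,\qquad |\Phi+\log p|\leq C_\eta\ \text{ on }S_\eta .
\end{equation}

\subsection{A homogeneous Lyapunov function}

Define
\[V(x)=\limsup_{s\to\infty}\frac{\Phi(sx)}s .\]
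This function is $C_1$-Lipschitz and positively homogeneous, and $s$ may be restricted to the integers. Since $e^{-\Phi(x)}\leq C\pi(A_x)$, assumption (i) gives $c_0>0$ with
\begin{equation}\label{coercive}
V(x)\geq c_0|x|.
\end{equation}

\begin{lem}\label{replay}
Let $z\in S_\eta$, $t\geq1$ and $K\subset\{1,\dots,d\}$. Restrict $\PP_z$ to the event that no coordinate outside $K$ vanishes during $[0,t]$. Then, on $S_\eta$, the law of $X_t$ has a density $k$ such that
\[k(y)\leq C_\eta\exp\big(V(z)-V(y)+2C_1(|z_K|+|y_K|)\big)\quad\text{a.e.}\]
\end{lem}

\begin{proof}
Let $J=K^c$, and let $v\in S$ be supported on $J$. Until a coordinate in $J$ vanishes, $X+v$ solves \eqref{sde} from $z+v$. By \eqref{paste}, point 4 of Lemma \ref{local} and \eqref{Phi}, the density $k$ exists and
\[k(y)\leq C_\eta\exp\big(\Phi(z+v)-\Phi(y+v)\big)\quad\text{a.e.}\]
By density and continuity, for almost every $y$ this holds for all such $v$ at once.

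Fix such a $y$ and an integer $N\geq1$. Put $q_l=(N-l)z_J+ly_J$. For $0\leq l<N$, the choice $v=(N-1-l)z_J+ly_J$ gives
\[z+v=q_l+z_K,\qquad y+v=q_{l+1}+y_K .\]
We take the geometric mean of the $N$ resulting bounds. The terms $\Phi(q_l)$ telescope, and
\begin{align*}
\log\frac{k(y)}{C_\eta}&\leq\frac{\Phi(Nz_J)-\Phi(Ny_J)}N+C_1(|z_K|+|y_K|)\\
&\leq\frac{\Phi(Nz)-\Phi(Ny)}N+2C_1(|z_K|+|y_K|).
\end{align*}
Let $N\to\infty$ along a subsequence for which $\Phi(Ny)/N\to V(y)$.
\end{proof}

So $e^{V(X)}$ behaves like a supermartingale, up to an error that we now define. Let $\varepsilon,\eta\in(0,1)$ and let $w\geq1$ be an integer. Let $K$ be the set of coordinates that vanish at some time in $[0,w]$, and let $\mathcal B$ be the event that $X_0\notin S_\eta$ or $X_w\notin S_\eta$. Set
\[D_w=\sum_{i\in K}(X_0^i+X_w^i)+\big(w+|X_w-X_0|\big)\big(\varepsilon+\I_{\mathcal B}\big).\]
We write $D_w(t)$ for the same functional of the path on $[t,t+w]$.

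\begin{lem}\label{step}
There is $\Lambda\geq1$, depending on $\varepsilon$ and $\eta$ but not on $w$, with the following properties.
\begin{enumerate}
\item For all $z\in S$,
\[\E_z\exp\big(V(X_w)-V(z)-2C_1D_w\big)\leq\Lambda .\]
\item Under (i), there is $c_1>0$, independent of $\varepsilon,\eta,w$, such that for each $w$ and all $z$ with $|z|$ large enough,
\[\E_z\exp\Big(\tfrac12\big(V(X_w)-V(z)\big)-2C_1D_w\Big)\leq2\Lambda e^{-c_1w}.\]
\end{enumerate}
\end{lem}

\begin{proof}
1. On $\mathcal B$ the exponent is non-positive. On $\mathcal B^c$, by Lemma \ref{replay}, each of the $2^d$ possible values of $K$ contributes at most $C_\eta\int_{\R^d}e^{-2C_1\varepsilon|y|}dy$.

2. Let $\beta\in(0,1]$ and
\[J=\{i:z_i\geq|z|^{1/2}\},\qquad u=\beta z_J/|z|,\qquad E=\{\osc(X;[0,w])<|z|^{1/4}\}.\]
Put $X'_t=X_t+tu$ and $Z=\exp(-\sigma^{-1}u\cdot B_w-|\sigma^{-1}u|^2w/2)$. Under the measure $Z\,\PP_z$, the process $X'$ solves \eqref{sde} on $[0,w]$ until a coordinate of $X$ in $J$ vanishes.

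Take $|z|$ large and work on $E$. The coordinates in $J$ stay above $1$ for both $X$ and $X'$, and the other coordinates agree. Hence $D_w(X')\leq2D_w(X)$. Moreover $z_J/|z|-X_w/|X_w|$ tends to $0$ uniformly as $|z|\to\infty$. Since $V$ is homogeneous and Lipschitz, \eqref{coercive} gives
\[V(X'_w)\geq V(X_w)+c_0\beta w/2 .\]
By \eqref{paste} and point 1,
\[\E_z\big[Z\exp\big(V(X_w)-V(z)-4C_1D_w\big);E\big]\leq\Lambda e^{-c_0\beta w/2}.\]
We have $\E_zZ^{-1}\leq\exp(\|\sigma^{-1}\|^2\beta^2w)$. Choose $\beta$ with $\|\sigma^{-1}\|^2\beta\leq c_0/4$. By the Cauchy--Schwarz inequality, the contribution of $E$ to the expectation in point 2 is at most $\Lambda^{1/2}e^{-c_1w}$, where $c_1=c_0\beta/8$. The contribution of $E^c$ is at most $\E_z[e^{C_1\osc(X;[0,w])};E^c]$, which tends to $0$ as $|z|\to\infty$ by \eqref{osc}.
\end{proof}

A single window may produce an error of order $w$. The next lemma, proved in the Appendix, says that the total error is small for a suitable choice of windows.

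\begin{lem}\label{windows}
There is $C_2$ such that, for each $\varepsilon\in(0,1)$, some $\eta\in(0,1)$ has the following property. For each integer $w_0\geq1$ there are $w_1$ and $T_0$ such that, for every $x\in S$, every integer $T\geq T_0$ and every event $E$, one can find an integer $w\in[w_0,w_1]$ and $s\in[0,w)$ with
\[\PP_x(E\cap\mathcal G)\geq\tfrac12\PP_x(E)-e^{-T}.\]
Here $t_k=s+kw$, $n=\lfloor(T-s)/w\rfloor$, and
\[\mathcal G=\Big\{|X_{t_0}-x|+|X_T-X_{t_n}|+\sum_{k=0}^{n-1}D_w(t_k)\leq C_2\varepsilon T\Big\}.\]
\end{lem}

From now on, given $\varepsilon$, we take $\eta$ as in this lemma and $w_0=\lceil\log(2\Lambda)/\varepsilon\rceil$. Then
\begin{equation}\label{Lam}
(2\Lambda)^n\leq e^{\varepsilon T}.
\end{equation}

\subsection{Convergence in total variation and in $L^2$}

\begin{prop}\label{TV}
In Theorem \ref{main}, (i) implies (ii).
\end{prop}

\begin{proof}
Fix $\varepsilon$ with $(2C_1C_2+1)\varepsilon\leq c_1/2$. Choose $\rho_*$ such that point 2 of Lemma \ref{step} holds for all $|z|>\rho_*$ and all $w\leq w_1$. Let $H$ be the hitting time of $\{|z|\leq\rho_*\}$, and apply Lemma \ref{windows} to $E=\{H>T\}$. By the Markov property,
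\[\E_x\Big[\exp\Big(\tfrac12\big(V(X_{t_n})-V(X_{t_0})\big)-2C_1\sum_{k<n}D_w(t_k)\Big);E\Big]\leq\big(2\Lambda e^{-c_1w}\big)^n .\]
On $\mathcal G$ the exponent is at least $-V(x)/2-2C_1C_2\varepsilon T$. Using \eqref{Lam} and $nw\geq T-2w_1$, we get
\[\PP_x(H>T)\leq2e^{-T}+Ce^{V(x)/2-c_1T/2}.\]
So, for some $c>0$, the function $U(x)=\E_xe^{cH}$ is bounded by $Ce^{C|x|}$.

On $\{H\leq1\}$ we have $|X_1|\leq\rho_*+\omega_0$. Splitting according to this event and using \eqref{gauss} gives $P_1U\leq e^{-c}U+C$. By \eqref{osc}, $U(x)\to\infty$ as $|x|\to\infty$, so the sublevel sets of $U$ are bounded. By point 2 of Lemma \ref{local}, the laws $P_1(x,\cdot)$ dominate a common non-zero measure when $x$ ranges over a bounded set. Harris' theorem \cite{HM} gives (ii) at integer times, and the total variation distance is non-increasing in $t$.
\end{proof}

\begin{prop}\label{easy}
In Theorem \ref{main}, (iv) implies (v), and each of (ii) and (v) implies (i).
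\end{prop}

\begin{proof}
Assume (iv). Let $f$ be bounded and continuous, and put $v(t)=\Var_\pi(P_tf)$. The function $(t,x)\mapsto P_tf(x)$ is a smooth solution of the backward equation in $(0,\infty)\times S^\circ$. The process $M_s=P_{t-s}f(X_s)$ is a bounded martingale, and $dM_s=\nabla P_{t-s}f(X_s)\cdot\sigma\,dB_s$ while $X$ is in $S^\circ$. Since $X$ spends no time on $\partial S$, the quadratic variation of $M$ is at least $\int_0^t|\sigma^*\nabla P_{t-s}f(X_s)|^2ds$. Taking expectations under $\PP_\pi$ and using (iv),
\[v(0)-v(t)\geq2\gamma\int_0^tv(s)\,ds\geq2\gamma t\,v(t),\]
where $\gamma>0$ does not depend on $f$. Applying this to $P_rf$ gives $v(r)\geq(1+2\gamma t)v(r+t)$. Iteration over small time steps yields $v(t)\leq e^{-2\gamma t}v(0)$, and (v) follows by density.

Under (ii) or (v) we have, for all $\rho$ and $t$,
\[\pi(A_0)\,\pi(|x|>\rho)\leq\PP_\pi(X_0\in A_0,\ |X_t|>\rho)+Ce^{-\gamma t}.\]
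Take $t=a\rho$ with $a>0$ small. By \eqref{osc}, the right-hand side is exponentially small in $\rho$, which proves (i).
\end{proof}

\section{Functional inequalities for the stationary law}\label{S3}

In this section we assume (i), so that (ii) holds by Proposition \ref{TV}.

\subsection{Decay along rays}

For $\lambda\in[\frac12,\frac32]$, the ratio $\pi(\lambda A_x)/e^{-\Phi(\lambda x)}$ is bounded above and below, by \eqref{Phi}. Also $\Phi(\lambda x)\leq C+2C_1|x|$. By (ii), we may therefore fix $M>C_1+1$ such that, for $|x|\geq1$ and $T=\lceil M|x|\rceil$,
\begin{equation}\label{horizon}
\big|\log P_t(0,\lambda A_x)+\Phi(\lambda x)\big|\leq C\qquad\text{for all }t\geq T/4,\ \lambda\in[\tfrac12,\tfrac32].
\end{equation}

\begin{lem}\label{limit}
$\Phi(x)=V(x)+o(|x|)$ as $|x|\to\infty$ in $S$.
\end{lem}

\begin{proof}
The functions $\theta\mapsto\Phi(s\theta)/s$ are uniformly Lipschitz on the unit sphere of $S$. The definition of $V$ thus gives $\Phi(x)\leq V(x)+o(|x|)$.

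For the converse, fix $\varepsilon\in(0,1)$. Apply Lemma \ref{windows} to the process started at $0$, with $T=\lceil M|x|\rceil$ and $E=\{X_T\in A_x\}$. By \eqref{horizon} and $M>C_1+1$, for $|x|$ large,
\[\PP_0(E\cap\mathcal G)\geq ce^{-\Phi(x)}.\]
Point 1 of Lemma \ref{step}, the Markov property and \eqref{Lam} give
\[\E_0\exp\Big(V(X_{t_n})-V(X_{t_0})-2C_1\sum_{k<n}D_w(t_k)\Big)\leq e^{\varepsilon T}.\]
On $E\cap\mathcal G$ the exponent is at least $V(x)-C-2C_1C_2\varepsilon T$. Hence
\[V(x)\leq\Phi(x)+(2C_1C_2+1)\varepsilon T+C\]
for $|x|$ large, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rays}]
Fix $x$ with $|x|\geq1$. Let $T=\lceil M|x|\rceil$ and $a=\sigma^{-1}b$. If $X$ starts at $0$, then $(\lambda^{-1}X_{\lambda^2t})_{t\geq0}$ is an SRBM started at $0$ with data $(\lambda b,\sigma,R)$. By Girsanov's theorem and uniqueness in law,
\[P_{\lambda^2T}(0,\lambda A_x)=\E_0\Big[\I_{\{X_T\in A_x\}}\,e^{(\lambda-1)a\cdot B_T-(\lambda-1)^2|a|^2T/2}\Big].\]
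The function
\[\psi(\lambda)=\log\E_0\big[\I_{\{X_T\in A_x\}}e^{(\lambda-1)a\cdot B_T}\big]\]
is convex. By \eqref{horizon},
\[\psi(\lambda)=-\Phi(\lambda x)+\tfrac12(\lambda-1)^2|a|^2T+O(1),\]
uniformly in $x$ and $\lambda\in[\frac12,\frac32]$. For $0\leq h\leq\delta\leq\frac12$, convexity gives
\[\psi(1)-\psi(1-h)\leq\frac h\delta\big(\psi(1+\delta)-\psi(1)\big).\]
Since $T\leq2M|x|$, this implies
\[\Phi(x)-\Phi((1-h)x)\geq\frac h\delta\big(\Phi((1+\delta)x)-\Phi(x)\big)-2M|a|^2\delta h|x|-C .\]
Fix $\delta$ with $2M|a|^2\delta\leq c_0/4$. By Lemma \ref{limit} and \eqref{coercive}, there is $\rho_0$ such that
\[\Phi((1+\delta)x)-\Phi(x)\geq c_0\delta|x|/2\qquad\text{for }|x|\geq\rho_0 .\]
We conclude that $\Phi(x)-\Phi((1-h)x)\geq c_0h|x|/4-C$.
\end{proof}

\subsection{From rays to Poincar\'e inequalities}

Fix $q\in[1,\infty)$ and a bounded $f\in\mathcal C^1(S^\circ)$. We write $\|\cdot\|_q$ for the norm of $L^q(\pi)$, and $f_A$ for the Lebesgue average of $f$ over $A$.

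The density may vanish or blow up at the edges of $S$. We deal with this by the usual chaining argument for doubling measures (see \cite{HK}). To a dyadic cube $Q=x+[0,r)^d\subset S$ we associate the interior cube $Q^*=x+[r,2r)^d$. For $k\geq0$, let $f_k$ be the function equal to $f_{Q^*}$ on each dyadic cube $Q$ of side $2^{-k}$.

\begin{lem}\label{small}
$\|f-f_0\|_q\leq C\|\nabla f\|_q$.
\end{lem}

\begin{proof}
Let $Q$ have side $r=2^{-k}$ with $k\geq1$. By point 2 of Lemma \ref{local} and stationarity, $\pi(Q)\leq C\pi(Q^*)$. Let $\widehat Q=\widehat x+[0,2r)^d$ be the parent of $Q$. Both $Q^*$ and $\widehat Q^*$ lie in
\[Q^+=\widehat x+[r,4r)^d\subset S_r .\]
By point 3 of Lemma \ref{local}, $\sup_{Q^+}p\leq C\inf_{Q^+}p$. The Euclidean Poincar\'e inequality on $Q^+$ then gives
\[\pi(Q)\,|f_{Q^*}-f_{\widehat Q^*}|^q\leq Cr^q\int_{Q^+}|\nabla f|^qd\pi .\]
At a given scale the cubes $Q^+$ have bounded overlap, so $\|f_k-f_{k-1}\|_q\leq C2^{-k}\|\nabla f\|_q$. Finally $f_k\to f$ boundedly on $S^\circ$, and we sum over $k$.
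\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii)$\Rightarrow$(iv) is trivial. By Propositions \ref{TV} and \ref{easy}, only (i)$\Rightarrow$(iii) remains.

For $n\in\mathbb Z_+^d$, put $G(n)=f_{A_n}-f_{A_0}$, and consider the norm
\[\|G\|_*=\Big(\sum_ne^{-\Phi(n)}|G(n)|^q\Big)^{1/q}.\]
It is finite because $G$ is bounded and $e^{-\Phi(n)}\leq C\pi(A_n)$. As in Lemma \ref{small}, $\pi(n+[0,1)^d)\leq C\pi(A_n)\leq Ce^{-\Phi(n)}$, so that
\begin{equation}\label{coarse}
\|f_0-f_{A_0}\|_q\leq C\|G\|_* .
\end{equation}

Let $L\geq1$ and $\rho_1=\max(\rho_0,L/\delta)$. If $|n|\geq\rho_1$, let $\varphi(n)$ be the componentwise integer part of $(1-L/|n|)n$. Otherwise let $\varphi(n)=0$. For $|n|\geq\rho_1$, Proposition \ref{rays} and \eqref{Phi} give
\[e^{-\Phi(n)}\leq Ce^{-cL}e^{-\Phi(\varphi(n))},\]
with $c$ and $C$ independent of $L$. Each point has at most $(2L+3)^d$ preimages of norm at least $\rho_1$. Since $G(0)=0$,
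\[\|G\circ\varphi\|_*^q\leq Ce^{-cL}(2L+3)^d\|G\|_*^q .\]
Fix $L$ so large that $\|G\circ\varphi\|_*\leq\frac12\|G\|_*$. Then $\|G\|_*\leq2\|G-G\circ\varphi\|_*$.

The distances $|n-\varphi(n)|$ are now bounded. Hence, for some fixed $\ell$, both $A_n$ and $A_{\varphi(n)}$ lie in the box $B_n=S_1\cap(n+[-\ell,\ell]^d)$. On this box $p$ is comparable to $e^{-\Phi(n)}$. The Euclidean Poincar\'e inequality gives
\[e^{-\Phi(n)}|G(n)-G(\varphi(n))|^q\leq C\int_{B_n}|\nabla f|^qd\pi .\]
The boxes $B_n$ have bounded overlap, so $\|G\|_*\leq C\|\nabla f\|_q$. Together with \eqref{coarse} and Lemma \ref{small}, this yields
\[\|f-\pi f\|_q\leq2\|f-f_{A_0}\|_q\leq C\|\nabla f\|_q .\qedhere\]
\end{proof}

\section{Examples}\label{S4}

\subsection{Queueing networks}

For heavy traffic limits of generalized Jackson networks, $R=I-Q^*$, where $Q$ is substochastic with spectral radius less than one. If $R^{-1}b<0$ componentwise, all fluid paths tend to $0$ \cite{Ch}. Corollary \ref{fluid} then applies for every non-degenerate covariance. It applies equally to the fluid-stable SRBM arising from multiclass networks, whose reflection matrices need not have this form.

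In all these cases, (v) shows that for every $f\in L^2(\pi)$ and every $t>0$,
\[\Var_{\PP_\pi}\Big(\frac1t\int_0^tf(X_s)\,ds\Big)\leq\frac{2}{\gamma t}\Var_\pi(f).\]
By duality, the $\chi^2$ divergence of the law of $X_t$ from $\pi$ decays at rate $2\gamma$.

\subsection{Dimensions two and three}

For $d\leq3$, an SRBM is positive recurrent if and only if all its fluid paths tend to $0$ (see \cite{BDH} and the references there). So \emph{every} positive recurrent SRBM in dimension at most three satisfies (iii) and (v). In higher dimension, fluid stability is not necessary for positive recurrence \cite{Br}, and the criterion is condition (i).

\subsection{Competing Brownian particles}

Consider $N$ ranked Brownian particles on the line with symmetric collisions. The $k$-th lowest one has drift $g_k$ and volatility $\sigma_k>0$. The gaps form an SRBM in dimension $N-1$, with $b_k=g_{k+1}-g_k$, $R_{kk}=1$ and $R_{k,k\pm1}=-\frac12$ (see \cite{KPS}). The condition $R^{-1}b<0$ reads
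\[\frac{g_1+\dots+g_k}k>\frac{g_1+\dots+g_N}N\qquad\text{for }1\leq k<N .\]
Under this condition the stationary law of the gaps satisfies a Poincar\'e inequality, whatever the volatilities. The product form used in \cite{IPS} requires $\sigma_k^2$ to be affine in $k$.

\section*{Appendix}
\subsection*{Choice of the time windows}

\begin{proof}[Proof of Lemma \ref{windows}]
We first discard unlikely paths. By \eqref{gauss} and the Markov property, there is $M_1$, independent of $\varepsilon$, such that
\[\PP_x\Big(\sum_{j<T}\omega_j^2>M_1T\Big)\leq e^{-T}.\]
Let $\theta=2/\varepsilon^2$, and choose $\eta$ with $(e^\theta-1)C_0\eta\leq1$. For $u\in[0,1]$ we have $e^{\theta u}\leq1+(e^\theta-1)u$. So point 1 of Lemma \ref{local} and the Markov property give
\[\PP_x\Big(\int_0^T\I_{\{X_t\notin S_\eta\}}dt>\varepsilon^2T\Big)\leq2^Te^{-2T}\leq e^{-T}.\]
Let $\mathcal H$ be the event that neither of these deviations occurs. Then $\PP_x(\mathcal H^c)\leq2e^{-T}$.

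Let $m=\lceil\varepsilon^{-2}\rceil$, $\mathcal W=\{2^kw_0:0\leq k<m\}$ and $w_1=\max\mathcal W$. We draw $w$ uniformly in $\mathcal W$, then $s$ uniformly in $[0,w)$. Fix a path in $\mathcal H$, with $T>2w_1$. Given $w$, the mean of $\sum_{k<n}D_w(t_k)$ over $s$ equals
\begin{equation}\label{mean}
\frac1w\int_0^{T-w}D_w(t)\,dt .
\end{equation}
Put $\Omega(t)=\osc(X;[t,t+w])$. It is at most the sum of $w+1$ consecutive $\omega_j$, so
\begin{equation}\label{Om}
\int_0^{T-w}\Omega(t)^2dt\leq(w+1)^2M_1T\leq4w^2M_1T .
\end{equation}

Consider the first term of $D_w(t)$. If $X^i$ vanishes during $[t,t+w]$ and $u\in\{X^i_t,X^i_{t+w}\}$, then $u\leq\Omega(t)$. Therefore
\[u\leq u\,\I_{\{u\leq w/\varepsilon\}}+\varepsilon\,\Omega(t)^2/w .\]
By \eqref{Om}, the contribution of this term to \eqref{mean} is at most
\[2\sum_{i=1}^d\int_0^T\frac{X_t^i}w\,\I_{\{X^i_t\leq w/\varepsilon\}}dt+8dM_1\varepsilon T .\]
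For every $u\geq0$, summing a geometric series gives
\[\sum_{w\in\mathcal W}\frac uw\,\I_{\{u\leq w/\varepsilon\}}\leq\frac2\varepsilon .\]
After averaging over $w$, the contribution is thus at most $4dT/(\varepsilon m)+8dM_1\varepsilon T\leq C\varepsilon T$.

Consider now the second term of $D_w(t)$. The set of times $t\leq T-w$ with $X_t\notin S_\eta$ or $X_{t+w}\notin S_\eta$ has measure at most $2\varepsilon^2T$. By the Cauchy--Schwarz inequality and \eqref{Om}, this term contributes at most
\[\big((2+8M_1)T\big)^{1/2}\big(6\varepsilon^2T\big)^{1/2}\leq C\varepsilon T .\]
Finally, if $T_0$ is large enough,
\[|X_{t_0}-x|+|X_T-X_{t_n}|\leq2(w_1+1)\sqrt{M_1T}\leq\varepsilon T .\]

The quantity defining $\mathcal G$ therefore has mean at most $C_2\varepsilon T/2$ over $(w,s)$, for a constant $C_2$ depending only on $d$ and $M_1$. By Markov's inequality, each path of $\mathcal H$ belongs to $\mathcal G$ with probability at least $1/2$ over $(w,s)$. By Fubini's theorem, some deterministic pair $(w,s)$ satisfies
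\[\PP_x(E\cap\mathcal G)\geq\tfrac12\PP_x(E\cap\mathcal H)\geq\tfrac12\PP_x(E)-e^{-T}.\qedhere\]
\end{proof}

\end{document}
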